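# A short proof that the spectral base vanishes in rank at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Liu and Mok proved that the Chen–Ngô spectral base vanishes for the quotient of a bounded symmetric domain of rank at least two by a torsion-free irreducible cocompact lattice. Their proof rests on Mok's Finsler metric rigidity theorem. We give a one-page proof from the polydisc theorem, the Cauchy–Schwarz inequality and the maximum principle in one variable. It uses no curvature computation and no rigidity, vanishing or ergodicity theorem.

## 1. Introduction

Let $X$ be a compact complex manifold with holomorphic tangent bundle $TX$. A *symmetric differential* of degree $k$ is an element of $H^0(X,\operatorname{Sym}^kT^*X)$. We view it as a holomorphic function on $TX$ that is a homogeneous polynomial of degree $k$ on each fibre.

The *spectral base* $\mathcal S^r_X$ of Chen and Ngô [CN] (see [HLM, §2.3]) is the set of tuples $(s_1,\dots,s_r)$ of symmetric differentials, with $\deg s_k=k$, that have the following property. For every $x\in X$ there are linear forms $\omega_1,\dots,\omega_r$ on $T_xX$ such that

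$$
t^r-s_1(v)t^{r-1}+\dots+(-1)^rs_r(v)=\prod_{j=1}^r\bigl(t-\omega_j(v)\bigr)\qquad\text{for all }v\in T_xX. \tag{1}
$$

We prove the main theorem of [HLM] in its full generality.

> **Theorem** (He–Liu–Mok [HLM, Theorem 1.3]). Let $\Omega$ be a bounded symmetric domain of rank at least $2$, possibly reducible. Let $\Gamma\subset\operatorname{Aut}(\Omega)$ be a torsion-free irreducible cocompact lattice, and let $X=\Gamma\backslash\Omega$. Then $\mathcal S_X^r=0$ for every $r\ge1$.

### Previous work

Klingler [Kl] proved that, for certain irreducible $\Omega$, all symmetric differentials of small degree vanish. He used a vanishing theorem of Mok [M1] and a case-by-case analysis. This gives the Theorem for small $r$ on those domains. It cannot give all $r$, since $X$ has many symmetric differentials of large degree.

He, Liu and Mok treat all $\Omega$ and all $r$. They regard $|s_k|^{1/k}$ as a continuous Finsler pseudometric with nonpositive curvature current, and apply Mok's Finsler metric rigidity theorem [M2]. That theorem carries most of the difficulty. Its proof uses an integral formula for curvature forms on the minimal characteristic bundle, a foliation of that bundle, and Moore's ergodicity theorem [Mo]. A further argument is needed for metrics that are only continuous. See [MW] for a recent account.

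For irreducible $\Omega$, a somewhat shorter route can be assembled from the literature. Mok [M1] showed that symmetric differentials vanish on minimal characteristic vectors. Diverio and Rousseau [DR] present a proof of this that uses a smooth metric, and the linear algebra of [HLM] then gives the Theorem. This route avoids currents, but it still runs the metric rigidity argument on the characteristic bundle.

### What is new

The new contribution is the proof. Its key step, Proposition 2, is also the vanishing of symmetric differentials on minimal characteristic vectors. We prove it directly, for reducible and irreducible $\Omega$ at once.

We work with the holomorphic function $s$ itself instead of a metric built from $|s|$. Sliding a tangent vector along a complementary disc gives a holomorphic map from that disc to a sphere in an $L^2$ space, and such a map is constant. Each stage of the earlier proof is then replaced by an elementary step.

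| Stage | In [HLM] and [M2] | Here |
|---|---|---|
| Invariance along complementary discs | Characteristic bundle, foliation, curvature integral formula, currents | Cauchy–Schwarz and the maximum principle |
| Invariance implies constancy | Moore's ergodicity theorem | $e^{\lambda t}$ is unbounded for real $\lambda\neq0$ |
| Constancy implies vanishing | Curvature comparison with the Kähler–Einstein metric | A rotation of the disc |

Several ideas are borrowed. The plan of proving invariance in complementary directions and then deducing constancy is Mok's [M1, M2]. Lemma 1 is an easy smooth case of the Mautner phenomenon [Ma, Mo], and we prove it in full. The concluding linear algebra is that of [HLM]. Averaging translates over the quotient of the group by the lattice is a classical device; see [LS] for a recent use on flag domains.

## 2. Setting

Let $G$ be the identity component of $\operatorname{Aut}(\Omega)$. It is a semisimple Lie group of finite index in $\operatorname{Aut}(\Omega)$. Let $\mathfrak g$ be its real Lie algebra. For $g\in G$ and $v\in T\Omega$ we write $gv$ for $dg(v)$. We lift symmetric differentials on $X$ to $\Gamma$-invariant holomorphic functions on $T\Omega$.

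Put $\Lambda=\Gamma\cap G$ and $M=\Lambda\backslash G$. Then $M$ is a compact manifold, and Haar measure induces a finite measure $\mu$ on $M$ that is invariant under right translations. We identify functions on $M$ with left $\Lambda$-invariant functions on $G$. The Lie algebra $\mathfrak g$ acts on $C^\infty(M,\mathbb C)$ by

$$
(Zf)(g)=\frac{d}{dt}\Big|_{t=0}f(g\exp tZ).
$$

Irreducibility of the lattice has its standard meaning [Z, §2.2]:

$$
\Lambda N\text{ is dense in }G\text{ for every connected normal subgroup }N\neq\{1\}\text{ of }G. \tag{2}
$$

See [R, Chapter V] for the equivalence with the other usual definitions. If $\Omega$ is irreducible, then $G$ is simple and (2) is automatic.

We use one classical fact about $\Omega$. It does not involve the lattice.

> **Polydisc theorem** (Harish-Chandra, Wolf; see [W] or [M1, Chapter 5]). Let $\ell$ be the rank of $\Omega$ and let $\Delta$ be the unit disc. There are a holomorphic embedding $\Delta^\ell\subset\Omega$ and a Lie group homomorphism $SU(1,1)^\ell\to G$ such that:
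>
> (a) $SU(1,1)^\ell$ preserves $\Delta^\ell$ and acts on it factor by factor, by the usual Möbius transformations;
>
> (b) every vector in $T\Omega$ has the form $gu$ with $g\in G$ and $u\in T_0\Delta^\ell$.

Part (b) is the usual conjugacy statement: the polydisc contains a maximal flat through $0$, and $G$ moves every tangent vector into the tangent space at $0$ of that flat [H, Chapter V, §6]. For reducible $\Omega$ one takes the product of the polydiscs of the factors.

We write $e_i=\partial/\partial z_i\in T_0\Delta^\ell$ for $1\le i\le\ell$.

## 3. The proof

**Lemma 1.** *Let $H\subset G$ be the image of one of the factors $SU(1,1)$. Every smooth function on $M$ that is right invariant under $H$ is constant.*

*Proof.* Let $Y\in\mathfrak g$ be the image of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\mathfrak{su}(1,1)$. It is nonzero by (a). This matrix has eigenvalues $\pm1$, so it acts diagonalizably, with integer eigenvalues, in every finite-dimensional representation of $\mathfrak{su}(1,1)\cong\mathfrak{sl}_2(\mathbb R)$. Hence $\mathfrak g$ is spanned by vectors $Z$ with $[Y,Z]=\lambda Z$ and $\lambda\in\mathbb R$.

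Let $E=\{f\in C^\infty(M,\mathbb C):Yf=0\}$. This space contains the smooth $H$-invariant functions. For $f\in E$ and $Z$ as above, the function $u=Zf$ satisfies $Yu=[Y,Z]f=\lambda u$. Therefore

$$
u(g\exp tY)=e^{\lambda t}u(g)\qquad(g\in G,\ t\in\mathbb R).
$$

Since $M$ is compact, $u$ is bounded, so $\lambda=0$ or $u=0$. In both cases $u\in E$.

Thus $\mathfrak g$ acts on $E$. The kernel of this action is an ideal containing $Y$, so it is the Lie algebra of a connected normal subgroup $N\ne\{1\}$. Every $f\in E$ is right $N$-invariant, hence constant on $\Lambda N$. By (2) and continuity, $f$ is constant. ∎

**Proposition 2.** *Assume $\ell\ge2$, and let $s$ be a symmetric differential of degree $k\ge1$ on $X$. Then $s(ge_i)=0$ for all $g\in G$ and $1\le i\le\ell$.*

*Proof.* After renumbering the factors we may take $i=1$. For $z\in\Delta$, let $v_z$ be the vector $\partial/\partial z_1$ at the point $(0,z,0,\dots,0)\in\Delta^\ell$. In particular $v_0=e_1$. Since $s$ is $\Lambda$-invariant,

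$$
f_z(g)=s(gv_z)
$$

defines a smooth function on $\Delta\times M$, and this function is holomorphic in $z$. We must show that $f_0=0$.

Let $H\subset G$ be the image of the second factor $SU(1,1)$. An element $h\in H$ changes only the second coordinate of $\Delta^\ell$. So $hv_0=v_{h(0)}$, where $h(0)\in\Delta$ is the image of $0$ under the corresponding Möbius transformation. Hence

$$
f_{h(0)}(g)=f_0(gh). \tag{3}
$$

As $H$ is transitive on $\Delta$, every $f_z$ is a right translate of $f_0$. It follows that $\|f_z\|=\|f_0\|$ in $L^2(M,\mu)$.

Because $M$ is compact, the function

$$
c(z)=\int_M f_z\,\overline{f_0}\;d\mu
$$

is holomorphic on $\Delta$. By Cauchy–Schwarz, $|c(z)|\le\|f_0\|^2=c(0)$. By the maximum principle $c$ is constant, and so

$$
\|f_z-f_0\|^2=2\|f_0\|^2-2\operatorname{Re}c(z)=0 .
$$

Both functions are continuous, so $f_z=f_0$ everywhere. By (3), $f_0$ is right $H$-invariant. By Lemma 1, it is constant.

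Finally, choose $\zeta\in\mathbb C$ with $\zeta^k=-1$. By (a), the rotation $z_1\mapsto\zeta z_1$ is induced by some $\rho\in G$, and $\rho e_1=\zeta e_1$. Since $s$ is homogeneous of degree $k$, we get $f_0(g\rho)=-f_0(g)$. So the constant is $0$. ∎

**Proof of the Theorem.** Let $(s_1,\dots,s_r)\in\mathcal S^r_X$ and $g\in G$. Choose linear forms $\omega_1,\dots,\omega_r$ on $T_{g(0)}\Omega$ as in (1).

For $v=ge_i$, the left side of (1) equals $t^r$ by Proposition 2. Hence $\omega_j(ge_i)=0$ for all $i$ and $j$. By linearity, every $\omega_j$ vanishes on the subspace $g\,T_0\Delta^\ell$. By (1), so does every $s_k$. By (b), these subspaces cover $T\Omega$ as $g$ varies. Therefore $s_1=\dots=s_r=0$. ∎

## 4. Remarks

**The hypotheses.** The rank assumption is used only to provide the second disc in Proposition 2. Irreducibility is used only in the last sentence of the proof of Lemma 1. Neither can be dropped. A nonzero holomorphic $1$-form $\alpha$ gives a nonzero element $(\alpha,0,\dots,0)$ of $\mathcal S^r_X$. Such forms exist on a compact curve of genus at least two, and on a product of two such curves.

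**Consequences.** Let $\varphi$ be the Higgs field of a Higgs bundle of rank $r$ on $X$. The endomorphisms $\varphi(v)$, for $v\in T_xX$, commute, so they can be simultaneously triangularized. Their diagonal entries are linear in $v$, so the characteristic polynomial of $\varphi$ has the form (1). By the Theorem, $\varphi$ is nilpotent. This is [HLM, Corollary 1.5].

The rigidity and integrality of reductive representations of $\Gamma$ [HLM, Corollary 1.4] follow from the Theorem by the general criterion [HLM, Theorem 1.2]. That criterion is a separate statement about arbitrary projective manifolds, and it is neither used nor reproved here.
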